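\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\w}{\omega}
\newcommand{\Cantor}{{2^\w}}
\newcommand{\Baire}{{\w^\w}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\BG}{\B_\Gamma}
\newcommand{\BT}{\B_\Tau}
\newcommand{\BO}{\B_\Omega}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{fin}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
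\newcommand{\ext}{\sqsubseteq}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Borel's Conjecture for Borel covers]{Selection principles and Borel's Conjecture for Borel covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, consistently, every uncountable set of reals has a dominating
Borel image in the Baire space. This solves a problem of Pawlikowski and
Rec{\l}aw. It follows that all classes in the Borel Scheepers diagram,
including those defined by $\tau$-covers, may consist of the countable sets
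only. In the same model, every hereditarily Menger set of reals is countable.

These results are derived from a stronger one: the equality
$\mathfrak{d}=\aleph_1$ is consistent with the assertion that every real
function on an uncountable set of reals is continuous on an uncountable subset.
The main tool is a proper $\omega^\omega$-bounding forcing whose fusion
sequences are produced by the Menger game.
\end{abstract}

\keywords{Borel's Conjecture, Menger property, Borel covers, $\tau$-cover,
selection principles, continuous restriction, proper forcing}
\subjclass[2020]{03E35, 03E17, 54D20, 26A15}

\maketitle

\section{Introduction}

\subsection{Spaces and dominating sets}
A \emph{set of reals} is a subspace of $\R$. The Cantor space $\Cantor$ and the
Baire space $\Baire$ embed in $\R$, and their subspaces are also regarded as
sets of reals. For $f,g\in\Baire$, we write $f\le^* g$ if $f(n)\le g(n)$ for all
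large $n$, and define $<^*$ similarly. A set $D\sbst\Baire$ is
\emph{dominating} if it is cofinal with respect to $\le^*$. The least size of
such a set is $\fd$. A \emph{scale} is a dominating, $<^*$-increasing sequence
of length $\w_1$. Scales exist exactly when $\fd=\aleph_1$, and every
uncountable subset of a scale is dominating.

\subsection{Selection principles}
For collections $\fU$ and $\fV$ of covers of a space $X$, we use the following
notation of Scheepers \cite{coc1}.
\begin{itemize}
\item[$\sone(\fU,\fV)$:] Given $\cU_0,\cU_1,\ldots\in\fU$, one can pick
$U_n\in\cU_n$ so that $\{U_n:n<\w\}\in\fV$.
\item[$\sfin(\fU,\fV)$:] Given $\cU_0,\cU_1,\ldots\in\fU$, one can pick finite
sets $\cF_n\sbst\cU_n$ so that $\bigcup_n\cF_n\in\fV$.
\end{itemize}
Let $\cO$ and $\B$ be the collections of open covers and of countable Borel
covers. A space is \emph{Menger} if it satisfies $\sfin(\cO,\cO)$, and
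\emph{hereditarily Menger} if all of its subspaces do.

Let $\cU$ be an infinite cover with $X\notin\cU$. It is an \emph{$\w$-cover} if
every finite subset of $X$ lies in one of its members, and a
\emph{$\gamma$-cover} if every point is omitted by only finitely many members.
The countable Borel covers of these kinds form the collections $\BO$ and $\BG$.
Scheepers and Tsaban \cite{CBC} showed that the selection principles for these
covers reduce to the seven in Figure \ref{diagram}.

\begin{figure}[!ht]
$$\begin{matrix}
\sone(\BG,\BG) & \to & \boxed{\sone(\BG,\BO)} & \to & \boxed{\sfin(\B,\B)}\\
 & & \uparrow & & \\
\uparrow & & \boxed{\sfin(\BO,\BO)} & & \uparrow\\
 & & \uparrow & & \\
\sone(\BO,\BG) & \to & \sone(\BO,\BO) & \to & \sone(\B,\B)
\end{matrix}$$
\caption{The Borel Scheepers diagram}\label{diagram}
\end{figure}

In connection with the Minimal Tower problem, Tsaban \cite{tautau} enlarged the
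diagram using $\tau$-covers and $\tau^*$-covers, which lie between
$\gamma$-covers and $\w$-covers. Every class in the enlarged Borel diagrams
contains $\sone(\BO,\BG)$ and is contained in $\sfin(\B,\B)$. The largest class
has a combinatorial description \cite{CBC}: it is equal to the following class
of Pawlikowski and Rec{\l}aw \cite{PR}.
\begin{itemize}
\item[$\sD$:] The sets of reals that no Borel function maps onto a dominating
subset of $\Baire$.
\end{itemize}

\subsection{Borel's Conjecture}
Countable sets belong to all of these classes. \emph{Borel's Conjecture} for a
class asserts that it has no other members. The uncountable examples in
\cite{CBC, tautau} are built under additional hypotheses, such as the Continuum
Hypothesis (CH). This is unlike the case of open covers, where Fremlin and
Miller \cite{FM} obtained in ZFC a Menger set of reals that is not
$\sigma$-compact.

Borel's Conjecture for $\sone(\B,\B)$ holds in Laver's model \cite{Laver}. For
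$\sone(\BG,\BG)$, it holds in Miller's model without uncountable $\sigma$-sets
\cite{Miller79, CBC}. The three framed classes in Figure \ref{diagram} were left
open; see \cite[Section 3.3]{OPiT}. The strongest form of the question is the
following.

\begin{prob}[Pawlikowski--Rec{\l}aw \cite{PR}]\label{PRprob}
Is it consistent that every member of $\sD$ is countable?
\end{prob}

The corresponding problem for $\sfin(\BO,\BO)$ was posed in \cite{CBC}. We
answer all three questions in the positive.

The difficulty is that the framed classes contain all sets of size less than
$\fd$. One must therefore give every uncountable set a dominating Borel image
while keeping $\fd=\aleph_1$. Two earlier results point in this direction.
Bartoszy\'nski and Shelah \cite{BS} proved that, consistently, every uncountable
set of reals has a continuous image that is not null. Judah and Shelah \cite{JS}
used an $\Baire$-bounding iteration to turn one specially constructed set into a
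Q-set.

\subsection{Continuous restrictions}
Consider the following principle.
\begin{itemize}
\item[$\CR$:] For each uncountable set of reals $X$ and each function
$F:X\to\R$, there is an uncountable $Y\sbst X$ such that $F\rest Y$ is
continuous.
\end{itemize}
Every Polish space is a continuous image of $\Baire$, which embeds in $\Cantor$.
Thus it suffices to verify $\CR$ for functions into $\Cantor$, and it then holds
for functions into any Polish space.

Sierpi\'nski and Zygmund \cite{SZ} showed that $\CR$ fails under CH. Its
consistency is due to Abraham, Rubin and Shelah \cite{ARS}. It follows from
Todorcevic's Open Coloring Axiom, which also implies $\fb=\aleph_2$ \cite{Tod}.
Our main result is that $\CR$ does not require any unbounded reals to be added.

\begin{thm}\label{main}
If ZFC is consistent, then so is $\mathrm{ZFC}+\CR+\fd=\aleph_1$.
\end{thm}

Applying $\CR$ to a function that enumerates a scale gives the following.

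\begin{cor}\label{maincor}
It is consistent that every member of $\sD$, and every hereditarily Menger set
of reals, is countable.
\end{cor}

\bigskip

Part 1 (Sections \ref{sec:systems}--\ref{sec:sierp}) treats a single function.
Section \ref{sec:systems} defines the forcing, and Section \ref{sec:fusion}
proves a fusion lemma for it. In Section \ref{sec:menger} we obtain a continuous
restriction when the domain is hereditarily Menger, and in Section
\ref{sec:sierp} we reduce the general case to this one. Part 2 (Sections
\ref{sec:model} and \ref{sec:classes}) contains the model and the applications.

Several ingredients have well-known ancestors. We code along branches of the
binary tree, as in almost disjoint coding. Our use of compactness is modeled on
Miller's proof that eventually different forcing adds no dominating reals
\cite{Miller81}. A game is used to time a fusion in Shelah's treatment of
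Grigorieff-type forcings \cite[Chapter VI]{PIF}, and the Menger property was
related to forcing by Chodounsk\'y, Repov\v{s} and Zdomskyy \cite{CRZ}. Here,
the Menger property of a set is what makes proper the forcing that destroys
this property for a subset.

\part{Forcing a continuous restriction}

\section{Systems of labelings}\label{sec:systems}

In Sections \ref{sec:systems}--\ref{sec:menger} we make the following assumption.
\begin{quote}
\emph{$X\sbst\Cantor$ is hereditarily Menger, and $X\cap W$ is uncountable for
each nonempty open $W\sbst\Cantor$.}
\end{quote}
We write $[W]^{\le m}$ for the family of subsets of $W$ with at most $m$
elements. In forcing, smaller conditions are stronger.

\subsection{Labelings and traces}
A \emph{labeling} of height $k$ is a function $t:2^{<k}\to\{0,1,*\}$. Its height
is denoted $|t|$. The labelings form a finitely branching tree under inclusion.
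For labelings $t\sbst t'$ and a point $y\in\Cantor$, the \emph{trace}
$\tr(t,t';y)$ is the finite binary sequence obtained from
$$\la t'(y\rest j) : |t|\le j<|t'|\ra$$
by deleting the stars. It depends only on $y\rest|t'|$. If $t\sbst t'\sbst t''$,
then $\tr(t,t'';y)$ is the concatenation of $\tr(t,t';y)$ and $\tr(t',t'';y)$.

For a finite set $a\sbst\Cantor$, write $t\ext_a t'$ if $t\sbst t'$ and
$\tr(t,t';y)=\emptyset$ for all $y\in a$. This relation is transitive.

The forcing will add a labeling of the whole tree $2^{<\w}$. Reading the labels
along a branch, and skipping the stars, will define the required continuous
function. In the next definition, $(t,a)\in S$ means that it is possible to
continue $t$ while writing nothing more along the points of $a$.

\begin{definition}\label{system}
A \emph{system} is a nonempty set $S$ of pairs $(t,a)$, with $t$ a labeling and
$a$ a finite subset of $\Cantor$, for which there is a countable
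\emph{exceptional set} $C\sbst\Cantor$ such that the following hold for each
$(t,a)\in S$.
\begin{itemize}
\item[(S0)] $(t,b)\in S$ for all $b\sbst a$.
\item[(S1)] For each $m$ there are $t'\ne t$ with $t\ext_a t'$, and a nonempty
clopen set $W\supseteq a$, such that $(t',b)\in S$ for all $b\in[W]^{\le m}$.
\item[(S2)] For each $y\in\Cantor$ there is $t'$ with $t\ext_a t'$ such that
either $(t',a\cup\{y\})\in S$, or else $(t',a)\in S$ and
$\tr(t,t';y)\ne\emptyset$.
\item[(S3)] For each $x\in(a\cap X)\sm C$ and each $i<2$ there is $t'$ such that
$t\ext_{a\sm\{x\}}t'$, $\tr(t,t';x)=\la i\ra$, and $(t',a)\in S$.
\end{itemize}
\end{definition}

The set of all pairs is a system, with $C=\emptyset$. For (S3), write $i$ at one
node of $x$ that lies on no other point of $a$, and write stars elsewhere.

\subsection{The forcing $\Q_X$}
For a system $S$, let $T(S)$ be the set of labelings that are contained in some
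$t$ with $(t,\emptyset)\in S$. By (S0) and (S1), this is a tree without terminal
nodes. Define
$$\Q_X=\{T(S): S\mbox{ is a system}\},$$
ordered by inclusion. Then $|\Q_X|\le\fc$. We refer to conditions through their
systems, and write $R\le S$ for $T(R)\sbst T(S)$. Notice that this relation
compares only the trees.

For $(t,a)\in S$, let
$$S[t,a]=\{(u,b): t\ext_a u\mbox{ and }(u,a\cup b)\in S\}.$$

\begin{lem}\label{prune}
Let $S$ be a system and $(t,a)\in S$.
\begin{enumerate}
\item $S[t,a]$ is a system, and $S[t,a]\le S$.
\item If $R\le S[t,a]$, then for each $m$ there are $t'\ne t$ with
$t\ext_a t'$, and a nonempty clopen $W\supseteq a$, such that $(t',b)\in R$ for
all $b\in[W]^{\le m}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The set $S[t,a]$ contains $(t,\emptyset)$ and satisfies (S0). Let
$(u,b)\in S[t,a]$. Each of (S1)--(S3) for $(u,b)$ follows from the same clause
for the pair $(u,a\cup b)\in S$. In (S1), use $m+|a|$ in place of $m$. In (S3),
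add $a$ to the exceptional set. It is clear that $S[t,a]\le S$.

(2) Each $u\in T(S[t,a])$ with $|u|\ge|t|$ satisfies $t\ext_a u$, so this is
true of the members of $T(R)$ as well. Choose $(u,\emptyset)\in R$ with
$|u|\ge|t|$. Starting from this pair, apply (S2) in $R$ to the points of $a$,
one after another. The second alternative of (S2) never occurs, for it would
give a member of $T(R)$ with a nonempty trace beyond $t$ at a point of $a$. We
thus arrive at a pair $(u',a)\in R$ with $t\ext_a u'$. Apply (S1) to it.
\end{proof}

Part (2) is the reason for (S2): an extension cannot lose the ability to keep
a whole neighborhood of $a$ free.

\begin{lem}\label{finitecover}
Let $R,S_1,\dots,S_l$ be systems with $T(R)\sbst T(S_1)\cup\dots\cup T(S_l)$.
Then $R$ is compatible with some $S_i$.
\end{lem}
\begin{proof}
Suppose not. For each $(t,\emptyset)\in R$ and each $i$ we have
$R[t,\emptyset]\not\le S_i$. Hence there is $t'\supseteq t$ with
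$(t',\emptyset)\in R$ and $t'\notin T(S_i)$. No extension of $t'$ is in
$T(S_i)$. Doing this for $i=1,\dots,l$ in turn, we obtain a member of $T(R)$
outside all of the trees $T(S_i)$.
\end{proof}

For each $k$, the conditions $S[t,\emptyset]$ with $|t|\ge k$ are dense, and
each has a single labeling of height $k$ in its tree. A generic filter therefore
determines a function $z:2^{<\w}\to\{0,1,*\}$ that is a branch through all of
its trees. For $y\in\Cantor$, let $\Phi_z(y)$ be the sequence
$\la z(y\rest j):j<\w\ra$ with the stars deleted. The function $\Phi_z$ is
continuous on the set of points $y$ for which $\Phi_z(y)$ is infinite.

\section{Fusion}\label{sec:fusion}

\subsection{The Menger game}
The Menger property passes to closed subspaces, countable unions, and products
with compact spaces. In round $n$ of the \emph{Menger game} on a space $Z$,
player ONE presents an open cover $\cU_n$, and player TWO chooses a finite
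$\cF_n\sbst\cU_n$. TWO wins if $\bigcup_n\cF_n$ covers $Z$. Hurewicz \cite{Hur25}
proved that if $Z$ is Menger, then ONE has no winning strategy; see also
\cite{coc1}. We need the following known form of this theorem.

\begin{lem}[\cite{ST}]\label{game}
Let $Z$ be a Menger space. For each strategy of ONE there is a play following it
in which every point of $Z$ belongs to $\bigcup\cF_n$ for infinitely many $n$.
\end{lem}
\begin{proof}
Transfer the strategy to the Menger space $Z\times\w$, replacing each cover
$\cU$ by $\{U\times\{l\}:U\in\cU,\ l<\w\}$ and projecting the replies of TWO.
Take a play won by TWO. For each $p\in Z$, every point of $\{p\}\times\w$ is
covered, and only finitely many of them are covered in any one round.
\end{proof}

\subsection{Schemes}
Both constructions in Section \ref{sec:menger} produce an infinitely branching
tree of possibilities, from which a condition must be extracted.

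\begin{definition}
A \emph{scheme} consists of a countable set $C\sbst\Cantor$ and a tree $\Sigma$
of height $\w$, with a single root at level $0$. Each node $\sigma$ carries a
labeling $t_\sigma$ and a nonempty clopen set $W_\sigma\sbst\Cantor$, and
$t_\sigma\subsetneq t_\tau$ whenever $\tau$ is a successor of $\sigma$. (By
\emph{successor} we mean immediate successor.) For each node $\sigma$, of level
$n$ say, and each $a\in[W_\sigma]^{\le n}$, we require the following.
\begin{itemize}
\item[(F1)] For each $y\in\Cantor$ there is a successor $\tau$ of $\sigma$ such
that $a\sbst W_\tau$, $t_\sigma\ext_a t_\tau$, and either $y\in W_\tau$ or
$\tr(t_\sigma,t_\tau;y)\ne\emptyset$.
\item[(F2)] For each $x\in(a\cap X)\sm C$ and each $i<2$ there is a successor
$\tau$ of $\sigma$ such that $a\sbst W_\tau$,
$t_\sigma\ext_{a\sm\{x\}}t_\tau$, and $\tr(t_\sigma,t_\tau;x)=\la i\ra$.
\end{itemize}
\end{definition}

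\begin{lem}[Fusion Lemma]\label{fusion}
Every scheme has a finitely branching subtree $\Sigma'$, containing the root and
without terminal nodes, such that
$$S(\Sigma')=\{(t_\sigma,a):\sigma\in\Sigma'\mbox{ has level }n,\
a\in[W_\sigma]^{\le n},\ n<\w\}$$
is a system.
\end{lem}
\begin{proof}
Let $\sigma$ be a node of level $n$. For each successor $\tau$, the set of
tuples $(y_1,\dots,y_n,y)\in W_\sigma^n\times\Cantor$ such that $\tau$ is as in
(F1) for $a=\{y_1,\dots,y_n\}$ and $y$ is clopen. These sets cover the compact
space $W_\sigma^n\times\Cantor$. Every member of $[W_\sigma]^{\le n}$ is
contained in such a set $a$. Thus there is a nonempty finite set $K_\sigma$ of
successors of $\sigma$ that witnesses all instances of (F1) at $\sigma$.

The instances of (F2) do not form a compact space, and we use the game for them.
For each $m$ let
$$Z_m=\{(x,y_1,\dots,y_m)\in(X\sm C)\times(\Cantor)^m : x\notin\{y_1,\dots,y_m\}\}.$$
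This is an open, hence $F_\sigma$, subset of the product of a Menger space and a
compact space. The topological sum $Z$ of the spaces $Z_m$ is therefore Menger.

Let $p=(x,y_1,\dots,y_m)\in Z$ and $a=\{x,y_1,\dots,y_m\}$. Let $\sigma$ be a
node of level $n$, and let $E$ be a set of successors of $\sigma$. Say that $E$
\emph{serves $p$ at $\sigma$} if one of the following holds:
\begin{itemize}
\item $m\ge n$, or $a\not\sbst W_\sigma$;
\item for each $i<2$, some $\tau\in E$ is as in (F2) for $a$, $x$ and $i$.
\end{itemize}
The set of points served by $E$ at $\sigma$ is open in $Z$. By (F2), each point
is served at $\sigma$ by some finite $E$.

We describe a strategy for ONE. It builds the finite levels $L_n$ of $\Sigma'$
along the way, with $L_0$ consisting of the root. In round $n$, for each family
$\vec E=\la E_\sigma:\sigma\in L_n\ra$ of finite sets of successors, let
$U(\vec E)$ be the set of points that are served by $E_\sigma$ at $\sigma$ for
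every $\sigma\in L_n$. ONE presents the open cover formed by these sets. When
TWO has chosen finitely many of them, ONE fixes a family $\vec E$ for each. The
level $L_{n+1}$ is the union of all sets $E_\sigma$ in these families and all
sets $K_\sigma$, for $\sigma\in L_n$.

Take a play as in Lemma \ref{game}, and let $\Sigma'=\bigcup_nL_n$. We check
that $S(\Sigma')$ is a system with exceptional set $C$. Clause (S0) is clear.
Let $\sigma\in L_n$ and $a\in[W_\sigma]^{\le n}$. Repeated use of (F1), with the
witnesses in the sets $K_{\sigma'}$, gives:
\begin{itemize}
\item[($\star$)] For each $n'\ge n$ there is $\sigma'\in L_{n'}$ such that
$a\sbst W_{\sigma'}$ and $t_\sigma\ext_a t_{\sigma'}$, and $\sigma'$ lies above
$\sigma$ or equals it.
\end{itemize}

For (S1), use ($\star$) with $n'>\max\{n,m\}$, and take $t_{\sigma'}$ and
$W_{\sigma'}$.

For (S2), take $\tau\in K_\sigma$ as in (F1). Then $(t_\tau,a)\in S(\Sigma')$.
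If $y\in W_\tau$, then $a\cup\{y\}\in[W_\tau]^{\le n+1}$, and the first
alternative holds. Otherwise the second one holds.

For (S3), let $x\in(a\cap X)\sm C$ and $i<2$. Enumerate $a\sm\{x\}$ as
$y_1,\dots,y_m$, so that $m<n$. The point $(x,y_1,\dots,y_m)$ is covered by TWO
in some round $n'\ge n$. Take $\sigma'\in L_{n'}$ as in ($\star$). Since $m<n'$
and $a\sbst W_{\sigma'}$, some successor $\tau\in L_{n'+1}$ of $\sigma'$ is as
in (F2) for $a$, $x$ and $i$. Then $t_\tau$ is as required.
\end{proof}

\section{Hereditarily Menger domains}\label{sec:menger}

\subsection{Properness}
A forcing is \emph{$\Baire$-bounding} if each member of $\Baire$ in the
extension is bounded by one from the ground model.

\begin{thm}\label{proper}
$\Q_X$ is proper and $\Baire$-bounding.
\end{thm}
\begin{proof}
Let $S$ be a system, and let $N$ be a countable elementary submodel of
$H(\chi)$, for a large regular $\chi$, with $X,S\in N$. Let $D_0,D_1,\dots$ list
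the dense subsets of $\Q_X$ that belong to $N$. We find $S^*\le S$ such that,
for each $n$, a \emph{finite} subset of $D_n\cap N$ is predense below $S^*$.
Such a condition is $N$-generic. It also leaves only finitely many possible
values for each name in $N$ for a natural number. Both assertions follow.

Fix $(t_0,\emptyset)\in S$, and let $S_0=S$ and $W_0=\Cantor$. We define a
scheme with $C=N\cap\Cantor$. Its nodes of level $n$ are the sequences
$$\sigma=\la(S_j,t_j,W_j):j\le n\ra$$
that begin with the fixed triple and satisfy the following for all $j<n$:
\begin{enumerate}
\item $S_{j+1}\in N$ is a system, $S_{j+1}\le S_j$, and $T(S_{j+1})\in D_j$;
\item $t_j\subsetneq t_{j+1}$, and $W_{j+1}$ is a nonempty clopen set;
\item $(t_{j+1},b)\in S_{j+1}$ for all $b\in[W_{j+1}]^{\le j+1}$.
\end{enumerate}
Set $t_\sigma=t_n$ and $W_\sigma=W_n$. We first prove the following for such a
node $\sigma$.
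\begin{itemize}
\item[($\dagger$)] If $(u,a')\in S_n$ and $t_n\sbst u$, then $\sigma$ has a
successor $\tau$ with $u\ext_{a'}t_\tau$ and $a'\sbst W_\tau$.
\end{itemize}
Choose $R\le S_n[u,a']$ with $T(R)\in D_n$. By Lemma \ref{prune}(2), there are
$t'\ne u$ with $u\ext_{a'}t'$ and a nonempty clopen $W\supseteq a'$ such that
$(t',b)\in R$ for all $b\in[W]^{\le n+1}$. The set $a'$ need not belong to $N$,
but $t'$, $W$, $S_n$ and $D_n$ do. By elementarity, there is a system $R'\in N$
such that $R'\le S_n$, $T(R')\in D_n$, and $(t',b)\in R'$ for all
$b\in[W]^{\le n+1}$. Appending $(R',t',W)$ to $\sigma$ proves ($\dagger$).

Let $a\in[W_n]^{\le n}$, so that $(t_n,a)\in S_n$. To obtain (F1), apply (S2) to
this pair and $y$. This gives $(u,a')\in S_n$ with $t_n\ext_a u$, where either
$a'=a\cup\{y\}$, or $a'=a$ and $\tr(t_n,u;y)\ne\emptyset$. Now use ($\dagger$).
To obtain (F2), note that $S_n$ has an exceptional set in $N$, which is
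therefore a subset of $C$. Apply (S3), and then ($\dagger$) with $a'=a$. The
latter step adds nothing to the trace at $x$.

Let $\Sigma'$ be given by the Fusion Lemma, and let $S^*=S(\Sigma')$. Fix $n$.
Each member of $T(S^*)$ is contained in $t_\sigma$ for some $\sigma\in\Sigma'$
of level greater than $n$. By (1) and (3), $t_\sigma$ belongs to $T(S_{n+1})$,
where $S_{n+1}$ is the system occurring in $\sigma$. Since level $n+1$ of
$\Sigma'$ is finite, $T(S^*)$ is covered by finitely many members of
$D_n\cap N$, each contained in $T(S)$. Thus $S^*\le S$, and by Lemma
\ref{finitecover} these finitely many conditions are predense below $S^*$.
\end{proof}

\subsection{Coding along a point}

\begin{lem}\label{code}
For each system $S$ there are uncountably many $x\in X$ with the following
property. For each $w\in\Cantor$, there are a finite binary sequence $v$ and a
system $S^*\le S$ forcing that $\Phi_z(x)=v^\frown w$.
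\end{lem}
\begin{proof}
Let $C$ be an exceptional set of $S$. By (S1), there are $t_0$ and a nonempty
clopen $W$ with $(t_0,\{y\})\in S$ for all $y\in W$. Let $x$ be any of the
uncountably many points of $(X\cap W)\sm C$, and let $w\in\Cantor$.

Fix a nonempty clopen set $W_0$ with $x\notin W_0$. We define a scheme with the
set $C$. Its nodes of level $n$ are the sequences
$\sigma=\la(t_j,W_j):j\le n\ra$ that begin with $(t_0,W_0)$ and satisfy the
following for all $j<n$:
\begin{enumerate}
\item $t_j\sbst t_{j+1}$ and $\tr(t_j,t_{j+1};x)=\la w(j)\ra$;
\item $W_{j+1}$ is a nonempty clopen set, and $x\notin W_{j+1}$;
\item $(t_{j+1},b\cup\{x\})\in S$ for all $b\in[W_{j+1}]^{\le j+1}$.
\end{enumerate}
Set $t_\sigma=t_n$ and $W_\sigma=W_n$. The analogue of ($\dagger$) is the
following.
\begin{itemize}
\item[($\ddagger$)] If $(u,a'\cup\{x\})\in S$, $x\notin a'$, and
$t_n\ext_{\{x\}}u$, then $\sigma$ has a successor $\tau$ with
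$u\ext_{a'}t_\tau$ and $a'\sbst W_\tau$.
\end{itemize}
Indeed, (S3) gives $u'$ such that $u\ext_{a'}u'$, $\tr(u,u';x)=\la w(n)\ra$, and
$(u',a'\cup\{x\})\in S$. Apply (S1) to this pair with $m=n+2$, obtaining $t'$
and $W'\supseteq a'\cup\{x\}$. Remove from $W'$ a clopen neighborhood of $x$, so
small that the remaining set $W''$ is nonempty and contains $a'$. Appending
$(t',W'')$ to $\sigma$ proves ($\ddagger$).

Let $a\in[W_n]^{\le n}$. Then $x\notin a$ and $(t_n,a\cup\{x\})\in S$. We verify
(F1) for a point $y$, in two cases.

\textbf{Case 1.} $y=x$. Use ($\ddagger$) with $u=t_n$ and $a'=a$. By (1), the
trace at $y$ is nonempty.

\textbf{Case 2.} $y\ne x$. Apply (S2) to $(t_n,a\cup\{x\})$ and $y$, obtaining
$u$. Use ($\ddagger$) with $a'=a\cup\{y\}$ if the first alternative holds, and
with $a'=a$ otherwise.

For (F2), let $x'\in(a\cap X)\sm C$ and $i<2$. Apply (S3) to $(t_n,a\cup\{x\})$,
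$x'$ and $i$, obtaining $u$. As $x'\ne x$, we have $t_n\ext_{\{x\}}u$. Use
($\ddagger$) with $a'=a$.

Let $\Sigma'$ be given by the Fusion Lemma, and let $S^*=S(\Sigma')$. By (3) and
(S0), $S^*\le S$. For each $n$, every sufficiently high member of $T(S^*)$
extends $t_\sigma$ for some $\sigma\in\Sigma'$ of level $n$, because that level
is finite. By (1), $\tr(t_0,t_\sigma;x)=w\rest n$. Hence $S^*$ forces
$\Phi_z(x)=v^\frown w$, where $v=\tr(\emptyset,t_0;x)$.
\end{proof}

\begin{thm}\label{mengercase}
For each function $F:X\to\Cantor$, the forcing $\Q_X$ adds an uncountable set
$Y\sbst X$ such that $F\rest Y$ is continuous.
\end{thm}
\begin{proof}
In the extension, let
$$Y_v=\{x\in X:\Phi_z(x)=v^\frown F(x)\}\qquad(v\in2^{<\w}).$$
Apply Lemma \ref{code} with $w=F(x)$. By density, $\bigcup_vY_v$ is not
contained in any countable set from the ground model. Since $\Q_X$ is proper,
this union is uncountable, and so is some $Y_v$. On $Y_v$, the function $F$ is
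the composition of $\Phi_z$ with the map that deletes the first $|v|$ entries.
\end{proof}

\section{Sierpi\'nski images}\label{sec:sierp}

We now drop the assumption on $X$. A \emph{Sierpi\'nski set} is an uncountable
set of reals whose intersection with each null set is countable. We use two
classical facts.
\begin{itemize}
\item Sierpi\'nski sets are Menger \cite{coc2}. Their subsets are countable or
Sierpi\'nski, so they are hereditarily Menger.
\item A subspace of $\Cantor$ that is not Menger has a dominating continuous
image in $\Baire$ (Hurewicz; see \cite{Reclaw}).
\end{itemize}

For $r\in2^{\w\times\w}$, define a continuous map $\rho_r:\Baire\to\Cantor$ by
$$\rho_r(d)(n)=r(n,d(n)).$$

\begin{lem}\label{random}
Let $D$ be a scale in $V$, and let $r\in2^{\w\times\w}$ be random over $V$. In
$V[r]$, the map $\rho_r$ is injective on $D$, and $\rho_r[D]$ is a Sierpi\'nski
set.
\end{lem}
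\begin{proof}
Distinct $d,d'\in D$ differ at infinitely many places, so the set of $s$ with
$\rho_s(d)=\rho_s(d')$ is null. This gives injectivity.

Each null subset of $\Cantor$ in $V[r]$ is contained in the section $G_r$ of a
null Borel set $G\sbst2^{\w\times\w}\times\Cantor$ coded in $V$ \cite{BJ}. Work
in $V$, and let $\mu$ be the product measure. Choose clopen sets $G_k$ with
$\mu(G_k)<4^{-k}$ such that each point of $G$ lies in infinitely many of them.
Choose an increasing $g\in\Baire$ such that membership of $(s,y)$ in $G_k$
depends only on $y$ and $s\rest(\w\times g(k))$. Let $G'_k$ be the closure of
$G_k$ under changes of $y\rest k$. Then $\mu(G'_k)<2^{-k}$.

All but countably many $d\in D$ satisfy $g\le^*d$. Fix such a $d$. If $k$ is
large, then $d(n)\ge g(k)$ for all $n\ge k$. For a uniformly chosen $s$, the
bits $\rho_s(d)(n)$ with $n\ge k$ are then uniform, independent, and independent
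of $s\rest(\w\times g(k))$. Thus the probability that $(s,\rho_s(d))\in G'_k$ is
$\mu(G'_k)<2^{-k}$. By the Borel--Cantelli Lemma, the set of $s$ with
$(s,\rho_s(d))\in G$ is null. This set is coded in $V$, and therefore
$\rho_r(d)\notin G_r$.
\end{proof}

\begin{thm}[CH]\label{onestep}
Let $X\sbst\Cantor$ be uncountable, and let $F:X\to\Cantor$. There is a proper
$\Baire$-bounding forcing of size at most $\aleph_1$ that adds an uncountable
$Y\sbst X$ such that $F\rest Y$ is continuous.
\end{thm}
\begin{proof}
\textbf{Case 1.} $X$ is hereditarily Menger. Remove the countably many points of
$X$ that have a countable neighborhood in $X$. The closure of the remaining set
is perfect, and we may identify it with $\Cantor$. The assumption of Section
\ref{sec:systems} now holds, and Theorems \ref{proper} and \ref{mengercase}
apply.

\textbf{Case 2.} Some $X'\sbst X$ is not Menger. Let $\varphi:X'\to\Baire$ be
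continuous with a dominating image. Using CH, choose $x_\alpha\in X'$, for
$\alpha<\w_1$, such that the functions $\varphi(x_\alpha)$ form a scale. Add a
random real $r$. By Lemma \ref{random}, the map $\psi=\rho_r\circ\varphi$ is a
continuous bijection from $\{x_\alpha:\alpha<\w_1\}$ onto a Sierpi\'nski set
$X''$.

CH holds in $V[r]$, and there we apply Case 1 to the function
$F\circ\psi^{-1}$ on $X''$. We obtain an uncountable $Y''\sbst X''$ on which it
is continuous. Then $F=(F\circ\psi^{-1})\circ\psi$ is continuous on
$\psi^{-1}[Y'']$. Both steps are proper and $\Baire$-bounding. The conditions of
the second step are coded by reals, so the two-step iteration has a dense subset
of size $\aleph_1$.
\end{proof}

\part{The collapse of the Borel diagram}

\section{The model}\label{sec:model}

We use the following theorems of Shelah \cite{PIF}; see also \cite{Abraham}.
Assume CH, and consider a countable support iteration of length $\w_2$ whose
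iterands are proper, $\Baire$-bounding, and of size at most $\aleph_1$. Then:
\begin{enumerate}
\item The iteration is proper and $\Baire$-bounding, and has the
$\aleph_2$-chain condition.
\item Each proper initial segment has a dense subset of size at most $\aleph_1$,
and forces CH.
\item Each set of $\aleph_1$ reals in the final model belongs to an intermediate
model.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Start with a model of CH and $2^{\aleph_1}=\aleph_2$. Iterate the forcings of
Theorem \ref{onestep} with countable support, for $\w_2$ steps. By (2), the
theorem is available at every stage, and each intermediate model has only
$\aleph_2$ functions from uncountable subsets of $\Cantor$ into $\Cantor$. By
the usual bookkeeping, we arrange that each such function is treated at some
later stage.

By (1), $\aleph_1$ is preserved, and the ground model's $\Baire$ is dominating
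in the final model. Thus $\fd=\aleph_1$ there. Let $F$ be a function from an
uncountable set of reals into $\Cantor$, in the final model. Its domain has a
subset of size $\aleph_1$ consisting of irrationals, so we may assume that the
domain is a subset of $\Cantor$ of size $\aleph_1$. By (3), $F$ belongs to an
intermediate model. At some later stage, $F$ is made continuous on an
uncountable set, and this set remains uncountable. Thus $\CR$ holds.
\end{proof}

\section{Classes with only countable members}\label{sec:classes}

\subsection{Selection principles}
The next theorem, together with Theorem \ref{main}, proves Corollary
\ref{maincor} and solves Problem \ref{PRprob}.

\begin{thm}[$\CR+\fd=\aleph_1$]\label{collapse}
For a set of reals $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is countable;
\item $X$ satisfies $\sone(\BO,\BG)$;
\item $X$ satisfies $\sfin(\B,\B)$, that is, $X\in\sD$;
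\item $X$ is hereditarily Menger.
\end{enumerate}
\end{thm}
\begin{proof}
The implications $1\Rightarrow2\Rightarrow3$ and $1\Rightarrow4$ hold in ZFC.
Assume that $X$ is uncountable. Choose distinct points $x_\alpha\in X$ and a
scale $\la f_\alpha:\alpha<\w_1\ra$, and set $F(x_\alpha)=f_\alpha$. By $\CR$,
the function $F$ is continuous on an uncountable set $Y$, and $F[Y]$ is
dominating.

The continuous image $F[Y]$ is not Menger: consider the covers
$\{\{f:f(n)=m\}:m<\w\}$, each repeated infinitely often. Hence $Y$ is not
Menger, and (4) fails. By Kuratowski's extension theorem, $F\rest Y$ extends to
a continuous function on a $G_\delta$ set, and thus to a Borel function from
$\R$ to $\Baire$. The image of $X$ under this function contains $F[Y]$, so (3)
fails.
\end{proof}

\begin{cor}
For each class in Figure \ref{diagram}, and each class in the Borel diagrams for
$\tau$-covers and $\tau^*$-covers of \cite{tautau}, Borel's Conjecture is
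independent of ZFC. Consistently, it holds for all of them simultaneously.
\end{cor}
\begin{proof}
These classes lie between $\sone(\BO,\BG)$ and $\sD$, so Theorem \ref{collapse}
applies. On the other hand, all sets of size less than the pseudo-intersection
number $\mathfrak{p}$ satisfy $\sone(\BO,\BG)$ \cite{CBC}, and
$\mathfrak{p}>\aleph_1$ is consistent.
\end{proof}

\begin{rem}
Theorem \ref{collapse} is sharp in two respects. First, the word ``hereditarily''
cannot be removed from (4), by \cite{FM}. Second, Borel's Conjecture for $\sD$
implies that $\fd=\aleph_1<\non(\cM)$, where $\cM$ is the meager ideal. Indeed,
the equality is immediate. If also $\non(\cM)=\aleph_1$, then
$\cof(\cM)=\aleph_1$ and there is a Lusin set \cite{BJ}, and Lusin sets belong
to $\sD$ \cite{CBC}.
\end{rem}

\subsection{Towers}
A \emph{tower} is a family of infinite subsets of $\w$ that is linearly
quasiordered by almost inclusion and has no infinite pseudo-intersection. Let
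$\mathsf{T}$ be the class of sets of reals with no Borel image that is a tower.
This class contains all analytic sets \cite{tautau}, so Borel's Conjecture for
it is false. Its hereditary version behaves differently.

\begin{prop}[$\CR+\fd=\aleph_1$]
Every uncountable set of reals has a subset that can be mapped continuously onto
a tower. Thus, a set of reals all of whose subsets are in $\mathsf{T}$ is
countable.
\end{prop}
\begin{proof}
As $\ft\le\fd=\aleph_1$, there is a tower $\la a_\alpha:\alpha<\w_1\ra$ that is
decreasing modulo finite sets. Each uncountable subfamily of it is cofinal, and
hence a tower. Apply $\CR$ to a function $x_\alpha\mapsto a_\alpha$.
\end{proof}

\subsection{Arbitrary classes}
In our model, the same phenomenon occurs for every class with the usual closure
properties.

\begin{prop}[$\CR$]
Let $\cJ$ be a class of sets of reals that is closed under subsets, countable
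unions, and continuous images. Either all members of $\cJ$ are countable, or
every set of reals of size $\aleph_1$ is in $\cJ$.
\end{prop}
\begin{proof}
Assume that $\{x_\alpha:\alpha<\w_1\}\in\cJ$, with the points distinct, and let
$A=\{y_\alpha:\alpha<\w_1\}\sbst\R$. Let $F(x_\alpha)\in\R^\w$ enumerate
$\{y_\beta:\beta\le\alpha\}$. Take an uncountable set $Y$ on which $F$ is
continuous. Then $A=\bigcup_n\{F(x)(n):x\in Y\}$ is a countable union of
continuous images of $Y$.
\end{proof}

\subsection{Remaining problems}
The three framed classes of Figure \ref{diagram} become trivial together in our
model. We do not know whether this is necessary.

\begin{prob}[Magidor, see \cite{OPiT}]
Does Borel's Conjecture for $\sone(\BG,\BO)$ imply Borel's Conjecture for
$\sfin(\B,\B)$?
\end{prob}

The use of countable support gives $\fc=\aleph_2$.

\begin{prob}
Is Borel's Conjecture for $\sD$ consistent with $\fc>\aleph_2$?
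\end{prob}

\end{document}
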